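\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\eop}{\begin{flushright}$\square$\end{flushright}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{Theorem}{Theorem}[section]

\title{Non-Gibbsianness of time-evolved planar rotor models:\\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider planar rotors on $\Z^2$ which start from an arbitrary Gibbs measure of the nearest-neighbour ferromagnet and then perform independent Brownian motions on circles. We give a short, self-contained proof of the theorem of van Enter and Ruszel that, at low initial temperature, the evolved measure is non-Gibbsian during an interval of times. We obtain the interval $K/(\beta J)\le t\le 1/K$, where $\beta$ is the inverse temperature, $J$ the coupling and $K$ an absolute constant. Reflection Positivity and the percolation theory of low-energy clusters are replaced by one change of variables, which folds the circle and then contracts it.
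\end{abstract}

\section{Introduction}

A Gibbs measure which is subjected to a stochastic dynamics need not remain Gibbsian. In \cite{vEntFerHolRed02} this was shown for low-temperature Ising spins under a high-temperature Glauber dynamics. The reason is a hidden phase transition: conditioned on a suitable configuration at time $t$, the system at time $0$ has two phases, and the conditioning far from the origin decides between them. For unbounded continuous spins, Dereudre and Roelly \cite{DerRoe05} proved conservation of the Gibbs property, and K\"ulske and Redig \cite{KueRed06} proved its loss.

\medskip

Planar rotors were treated by van Enter and Ruszel in \cite{vEntRus07}. They showed that Gibbsianness is conserved for short times and at high temperatures, see also \cite{KueOpo07}. Their main theorem, Theorem 4.1 of that paper, says that in two dimensions a low-temperature initial measure becomes non-Gibbsian during some time interval under infinite-temperature dynamics. They condition on an alternating configuration, expand the logarithm of the heat kernel, and compute the ground states of the resulting Hamiltonian. A phase transition is then deduced from Georgii's theory of low-energy clusters \cite{Geo81}, which rests on Reflection Positivity and chessboard estimates. The same route is taken in \cite{vEntRus08,vEntKueOpoRus08}. It is also used for decimated rotors in \cite{DAcLeNvEn22}, where contour arguments are indicated as an alternative.

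\medskip

In this paper we keep the alternating configuration and give a different proof of that theorem. We fold the spins into a half-circle and contract them towards its midpoint. This lowers the energy, and at most a factor $4$ per site is lost in probability. Hence the energy of any region has an exponential moment, and the ordinary Peierls argument applies to block averages. We need no ground-state computation, no chessboard estimate and no theorem on phase transitions.

The same estimate deals with two points which would otherwise need separate arguments. First, the terms induced by the conditioning are not multiplied by $\beta$, so the estimates have to be uniform in an interface width which diverges with $\beta$. Second, the two phases have to be selected by the spins at time $t$, whichever Gibbs measure one starts from. The initial measure is unique among translation-invariant ones \cite{BriFonLan77}, but we assume neither uniqueness nor translation invariance. The interval is left unspecified in \cite{vEntRus07}, where the expansion is made for large $t$. Ours lies at small times, and it can be chosen independently of $\beta$.

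\medskip

The ingredients have a history. Selecting a hidden phase by the conditioning outside a box goes back to \cite{vEntFerSok93}. Peierls arguments which reflect and deform continuous spins are due to Bortz and Griffiths \cite{BorGri72} and Malyshev \cite{Mal75}. Closest to ours are the more elaborate coarse-grained versions of Crawford \cite{Cra12} and Crawford and Ruszel \cite{CraRus21} for rotors in a random field. The embedded Ising model and its clusters are those of \cite{EdwSok88,Wol89}. Lemma \ref{ising} is a form of Griffiths' first inequality \cite{Gri67} for arbitrary boundary conditions; a similar competition between field and boundary appears in \cite{BisCasCioPre15}. Lemma \ref{interface} is a lattice version of the Modica--Mortola bound \cite{ModMor77}. Low-temperature estimates for all Gibbs states of $O(N)$ models were recently obtained by other methods in \cite{GarMon26}.

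The second section contains the definitions and a necessary condition for Gibbsianness. In the third section we prove the theorem, and in the last one we comment on its scope.

\section{General framework}

The spins take values in $\mathbb{S}^1=\mathbb{R}/2\pi\Z$, and $\Omega=(\mathbb{S}^1)^{\Z^2}$ carries the product topology. For $x\in\mathbb{S}^1$ we write $|x|\in[0,\pi]$ for the distance from $x$ to $0$. We put $\Lambda_n=\{-n,\dots,n-1\}^2$, and $\mu(f)$ denotes the integral of $f$ with respect to $\mu$. The \textbf{initial measure} $\nu_\beta$ is any solution of the DLR equations for the formal Hamiltonian
\begin{equation*}
\widetilde H(x)=-\beta J\sum_{i\sim j}\cos(x_i-x_j),\qquad J>0,
\end{equation*}
where the sum runs over nearest-neighbour edges. The dynamics is
\begin{equation*}
\begin{cases}
dX_i(t)=dB_i^{\odot}(t), & i\in\Z^2,\ t>0,\\
X(0)\sim\nu_\beta,
\end{cases}
\end{equation*}
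with independent standard Brownian motions $B_i^\odot$ on the circle. The law of $X(t)$ is the \textbf{evolved measure} $\nu_\beta^t$.

\medskip

With $\lambda=e^{-t/2}$, the transition density with respect to normalized Haar measure is
\begin{equation*}
p_t(x)=\sqrt{\frac{2\pi}{t}}\sum_{k\in\Z}e^{-(x+2\pi k)^2/2t}
=\prod_{k\ge1}(1-\lambda^{2k})(1+2\lambda^{2k-1}\cos x+\lambda^{4k-2}).
\end{equation*}
The second expression is Jacobi's product formula \cite[\S 21.3]{WhiWat27}. For $t\le1$ we will use the two bounds
\begin{align}
&1\le \sqrt{t/2\pi}\;e^{|x|^2/2t}\,p_t(x)\le 3, \label{gauss}\\
&\log p_t(u-\pi/2)-\log p_t(-u-\pi/2)\ge\tfrac12\sin u,\qquad 0\le u\le\pi. \label{field}
\end{align}
The middle term of \eqref{gauss} equals $\sum_k e^{-2\pi k(|x|+\pi k)/t}$. Here the term $k=0$ is $1$, the term $k=-1$ is at most $1$, and the others add up to less than $1$. For \eqref{field}, note that each factor of the product increases with $\cos x$. The logarithm of the first factor has derivative at least $2\lambda/(1+\lambda)^2\ge1/4$ in that variable.

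\begin{defi}
A measure on $\Omega$ is \textbf{quasilocal at the site $i$} if, for every continuous $f$ on $\mathbb{S}^1$, the conditional expectation of $f(y_i)$ given $(y_j)_{j\ne i}$ has a version $g$ with
\begin{equation*}
\osc_n\, g:=\sup\{|g(y)-g(y')|:\ y=y'\text{ on }\Lambda_n\}\longrightarrow0\qquad(n\to\infty).
\end{equation*}
\end{defi}
A Gibbs measure for an absolutely summable interaction is quasilocal at every site. By compactness, so is any measure which admits a continuous version of its conditional probabilities.

\medskip

For finite $\Lambda$, the conditional law of $X(0)$ given $X_\Lambda(t)=y_\Lambda$ is
\begin{equation*}
\nu^y_\Lambda(dx)=\frac1{Z^y_\Lambda}\prod_{j\in\Lambda}p_t(x_j-y_j)\,\nu_\beta(dx).
\end{equation*}
Inside $\Lambda$ it satisfies the DLR equations for the \textbf{conditioned Hamiltonian}
\begin{equation*}
H^y(x)=\widetilde H(x)-\sum_j\log p_t(x_j-y_j).
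\end{equation*}
Since the DLR kernels are continuous, every weak limit point of $\nu^y_\Lambda$ as $\Lambda\uparrow\Z^2$ is a Gibbs measure for $H^y$. The next proposition carries quasilocality over from time $t$ to time $0$.

\begin{propo}\label{criterion}
Suppose that $\nu^t_\beta$ is quasilocal at $i$. Let $\zeta\in\Omega$ and let $f$ be continuous on $\mathbb{S}^1$. Then
\begin{equation}
\lim_{n\to\infty}\ \sup\ \bigl|\nu^y_\Lambda(f(x_i))-\nu^{y'}_\Lambda(f(x_i))\bigr|=0, \label{screen}
\end{equation}
where the supremum is over finite $\Lambda\supset\Lambda_n$ and over $y,y'$ which agree with $\zeta$ on $\Lambda_n$.
\end{propo}
\textbf{Proof:}\\
Let $i\in\Lambda_n$ and $\Lambda'=\Lambda\setminus\{i\}$. Take first $f(x)=\cos kx$ or $f(x)=\sin kx$. Then
\begin{equation*}
F(y):=e^{-k^2t/2}\,\nu^y_{\Lambda'}(f(x_i))
\end{equation*}
is a continuous version of $\mathbb{E}(f(X_i(t))\mid X_{\Lambda'}(t)=y_{\Lambda'})$. The function $g$ of the definition is uniformly within $\osc_n\,g$ of a function of $y_{\Lambda_n\setminus\{i\}}$. As $F$ is a conditional expectation of $g$, it is almost surely within $\osc_n\,g$ of the same function. The law of $X_{\Lambda'}(t)$ has a positive density, so $|F(y)-F(y')|\le2\,\osc_n\,g$ for Lebesgue-almost all pairs with $y=y'$ on $\Lambda_n$. By continuity this holds for all such pairs.

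This proves \eqref{screen} with $\Lambda'$ in place of $\Lambda$ for trigonometric polynomials, and by uniform approximation for all continuous $f$. It remains to write
\begin{equation*}
\nu^y_\Lambda(f(x_i))=\frac{\nu^y_{\Lambda'}\bigl(f(x_i)\,p_t(x_i-\zeta_i)\bigr)}{\nu^y_{\Lambda'}\bigl(p_t(x_i-\zeta_i)\bigr)}
\end{equation*}
and to note that the denominator is at least $\min p_t>0$.
\eop

\section{Loss of the Gibbs property in two dimensions}

We condition on spins which point alternately to $0$ and to $\pi$. By \eqref{gauss}, two such conditionings together act on a common spin value as a double-well potential, with minima at $\pm\pi/2$ and depth of order $1/t$. An interface between the wells then has width of order $\sqrt{\beta Jt}$, and we work with blocks somewhat larger than that.

\begin{Theorem}\label{main}
There is an absolute constant $K$ such that, for every initial Gibbs measure $\nu_\beta$ and all
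\begin{equation*}
\frac{K}{\beta J}\le t\le\frac1K,
\end{equation*}
the measure $\nu^t_\beta$ fails to be quasilocal at some site. Thus it is not a Gibbs measure for any absolutely summable interaction, and no version of its conditional probabilities is continuous. In particular, if $0<t_0<t_1\le1/K$, then $\nu^t_\beta$ is non-Gibbsian for all $t\in(t_0,t_1)$ and all $\beta\ge K/(Jt_0)$.
\end{Theorem}
\textbf{Proof:}\\
We absorb $J$ into $\beta$ and take $K\ge1$, so that $t\le1\le\beta t$. The letter $C$ stands for absolute constants, which do not depend on $K$. Put $L=\lceil\sqrt{K\beta t}\,\rceil$. Since $L^2\le4K\beta t$, the assumption on $t$ gives
\begin{equation}
\max\Bigl(1,\frac1{\beta t^2}\Bigr)\le\frac{4\beta}{L^2}. \label{scale}
\end{equation}
The translates of $B_0=\{0,\dots,L-1\}^2$ by $L\Z^2$ are called \textbf{blocks}. The magnetization of a block $B$ is $m_B=L^{-2}\sum_{i\in B}\sin x_i$. For $n$ a positive multiple of $L$, define
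\begin{equation*}
y^{n,\pm}_i=
\begin{cases}
0 & \text{if } i\in\Lambda_n \text{ and } i_1+i_2\text{ is even},\\
\pi & \text{if } i\in\Lambda_n \text{ and } i_1+i_2\text{ is odd},\\
\pm\pi/2 & \text{if } i\notin\Lambda_n.
\end{cases}
\end{equation*}

\begin{propo}\label{order}
If $K$ is large enough, then for every such $n$ and every Gibbs measure $\mu$ for $H^{y}$ with $y=y^{n,+}$ we have $\mu(m_{B_0})\ge1/3$.
\end{propo}

The theorem follows at once. By the reflection $x\mapsto-x$, every Gibbs measure for $y^{n,-}$ gives $m_{B_0}$ an expectation of at most $-1/3$. Hence, for every $n$,
\begin{equation*}
\liminf_{\Lambda\uparrow\Z^2}\ \Bigl(\nu_\Lambda^{y^{n,+}}(m_{B_0})-\nu_\Lambda^{y^{n,-}}(m_{B_0})\Bigr)\ge\frac23 .
\end{equation*}
If $\nu^t_\beta$ were quasilocal at all sites of $B_0$, this would contradict Proposition \ref{criterion}, with $f=\sin$ and $\zeta$ the alternating configuration.
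\eop

\noindent\textbf{Proof of Proposition \ref{order}:}\\
The proof consists of three lemmas and a Peierls argument. The first lemma will allow us to fold, the second bounds the energy of any region, and the third shows that an interface exceeds this bound.

Fix $y=y^{n,+}$ and $\mu$. We write
\begin{equation*}
v_i=|x_i|-\frac\pi2,\qquad d_{ij}=|x_i-x_j|,\qquad
q_i=\begin{cases}|v_i| & \text{if } i\in\Lambda_n,\\ |x_i-\pi/2| & \text{if } i\notin\Lambda_n.\end{cases}
\end{equation*}
Thus $q_i$ is the distance from $x_i$ to the nearest well; outside $\Lambda_n$ the only well is $\pi/2$. The folding map $x\mapsto|x|$ does not increase distances, so $|v_i-v_j|\le d_{ij}$ and $|\cos x_i|\le|v_i|\le q_i$. The \textbf{energy} of a finite set $S$ is
\begin{equation*}
E_S=\beta\sum_{i\sim j\text{ in }S}d_{ij}^2+\frac1t\sum_{i\in S}q_i^2 .
\end{equation*}

\begin{Lemma}\label{ising}
Let $P$ be any Gibbs measure of an Ising model on $\Z^2$ with bounded nearest-neighbour couplings $J_{ij}\ge0$ and bounded fields $h_i\ge0$. Suppose that for some $M>0$ and all but finitely many $i$ we have $J_{ij}\le Mh_i$ for all $j\sim i$. Then
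\begin{equation*}
P(\sigma_D=\tau)\le P(\sigma_D\equiv+1)
\end{equation*}
for every finite $D$ and every $\tau\in\{\pm1\}^D$.
\end{Lemma}
\textbf{Proof:}\\
Given $\sigma$, open each edge with $\sigma_i=\sigma_j$ independently with probability $1-e^{-2J_{ij}}$. For large $r$, let $A_r$ be the set of sites joined to $\{i\in D:\tau_i=-1\}$ by open paths inside $\Lambda_r$. Put $h(A)=\sum_{i\in A}h_i$.

Fix the spins outside $\Lambda_r$ and the states of the edges inside $\Lambda_r$. On the event $\{\sigma_D=\tau\}$ all spins in $A_r$ equal $-1$, and flipping them is an injection into $\{\sigma_D\equiv+1\}$. An edge inside $\Lambda_r$ has weight $e^{-2J_{ij}}$ if it is closed and $(1-e^{-2J_{ij}})\mathbf{1}_{\{\sigma_i=\sigma_j\}}$ if it is open, and the flip changes none of these weights. It therefore multiplies the weight of the configuration by at least
\begin{equation*}
\exp\Bigl(2h(A_r)-2\sum_{i\in A_r,\ j\notin\Lambda_r,\ j\sim i}J_{ij}\Bigr)
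\ge\exp\bigl(2h(A_r)-4M\,h(A_r\setminus A_{r-1})\bigr).
\end{equation*}
Here we used that a site with a neighbour outside $\Lambda_r$ has at most two of them and does not belong to $A_{r-1}$. Let $g_r$ be the expectation of $h(A_r)$ given $\sigma_D=\tau$. As $A_{r-1}\subset A_r$, Jensen's inequality gives
\begin{equation*}
\log\frac{P(\sigma_D\equiv+1)}{P(\sigma_D=\tau)}\ge2g_r-4M(g_r-g_{r-1}).
\end{equation*}
If the left side were $-2\e<0$, we would get $g_r-g_{r-1}\ge(g_{r-1}+\e)/2M$ for all large $r$. Then $g_r+\e$ would grow exponentially, whereas $0\le g_r\le4r^2\sup_ih_i$.
\eop

\begin{Lemma}\label{energy}
If $S$ is a union of $N$ blocks, then $\mu(e^{E_S/40})\le e^{C\beta N}$.
\end{Lemma}
\textbf{Proof:}\\
Let $D$ be the set of sites within $\ell^\infty$-distance $L$ of $S$, so that $|D|\le9NL^2$. Let $H_D$ be the sum of those terms of $H^y$ which involve only sites of $D$. Put $\eta=\pi/2L$ and $\ell_i=\eta\,\mathrm{dist}_\infty(i,S)$, and let $[v]_\ell=\max(-\ell,\min(v,\ell))$. We define the map $T$ by
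\begin{equation*}
(Tx)_i=\frac\pi2+v_i',\qquad v_i'=\frac12\bigl(v_i+[v_i]_{\ell_i}\bigr).
\end{equation*}
On $S$ we have $v_i'=v_i/2$, and at distance at least $L$ from $S$ we have $v_i'=v_i$. The lemma follows from \eqref{scale} and the two estimates
\begin{align}
\mu\bigl(e^{H_D(x)-H_D(Tx)}\bigr)&\le4^{|D|}, \label{entropy}\\
H_D(x)-H_D(Tx)&\ge\frac1{40}E_S-C\,\frac{\beta|D|}{L^2}. \label{gain}
\end{align}

\emph{Proof of \eqref{entropy}.} Write $x_i=\sigma_iu_i$ with $u_i=|x_i|$ and $\sigma_i=\pm1$. We have
\begin{equation*}
\cos(x_i-x_j)=\cos u_i\cos u_j+\sigma_i\sigma_j\sin u_i\sin u_j .
\end{equation*}
By the DLR equations, the conditional law of $\sigma$ given $u$ is thus almost surely an Ising Gibbs measure, with couplings $J_{ij}=\beta\sin u_i\sin u_j$. Its fields vanish in $\Lambda_n$, because $p_t$ is even, and outside $\Lambda_n$ they satisfy $h_i\ge\frac14\sin u_i$ by \eqref{field}. Passing from $\mu$ to the normalization of $e^{H_D}\mu$ only deletes the couplings and fields inside $D$. So Lemma \ref{ising} applies to that measure, given $u$, with $M=4\beta$. Since $Tx$ depends only on $u$, summing over $\tau$ gives
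\begin{equation*}
\mu\bigl(e^{H_D(x)-H_D(Tx)}\bigr)\le2^{|D|}\,\mu\bigl(e^{H_D(x)-H_D(Tx)}\,\mathbf{1}_{\{x_D\in[0,\pi]^D\}}\bigr).
\end{equation*}
Let $\rho$ be the conditional density of $x_D$ under $\mu$, given the spins outside $D$. On $[0,\pi]^D$ the map $T$ fixes every spin which has a neighbour outside $D$, so there $\rho(x_D)\,e^{H_D(x)-H_D(Tx)}=\rho(Tx_D)$. Each coordinate of $T$ is increasing on $[0,\pi]$ with slope at least $1/2$. Hence the integral of $\rho\circ T$ over $[0,\pi]^D$ is at most $2^{|D|}$, which proves \eqref{entropy}.

\medskip

\emph{Proof of \eqref{gain}.} Let $\e_i$ be $+1$ at even sites of $\Lambda_n$, $-1$ at odd sites of $\Lambda_n$, and $0$ outside. Then
\begin{equation*}
|x_i-y_i|^2-|(Tx)_i-y_i|^2=\bigl(q_i^2-(v_i')^2\bigr)+\pi\e_i(v_i-v_i').
\end{equation*}
The first term on the right is non-negative, and on $S$ it is at least $\frac34q_i^2$. For an edge $ij$ put $w=v_i-v_j$ and $w'=v_i'-v_j'$. We tile $\Lambda_n$ by dominoes. The sum of $\e_i(v_i-v_i')$ over a domino is $\pm(w-w')$, and this vanishes unless the domino lies in $D$. With \eqref{gauss} we get
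\begin{gather*}
H_D(x)-H_D(Tx)\ge\frac3{8t}\sum_{i\in S}q_i^2-|D|\log3+\sum_{i\sim j\text{ in }D}G_{ij},\\
G_{ij}=\beta(\cos w'-\cos d_{ij})-\frac\pi{2t}|w-w'|.
\end{gather*}
Now $w'=(w+z)/2$, where $z=[v_i]_{\ell_i}-[v_j]_{\ell_j}$. Maxima and minima are $1$-Lipschitz in the supremum norm, so $|z|\le\max(|w|,\eta)$. There are two cases.

If $|z|\le|w|$, then $w'$ lies between $0$ and $w$, so $\delta:=d_{ij}-|w'|\ge|w-w'|$. Since $d_{ij}\le\pi$,
\begin{equation*}
\cos w'-\cos d_{ij}=2\sin\Bigl(d_{ij}-\frac\delta2\Bigr)\sin\frac\delta2\ge2\sin^2\frac\delta2\ge\frac{\delta^2}5 .
\end{equation*}
Therefore
\begin{equation*}
G_{ij}\ge\frac{\beta\delta^2}5-\frac{\pi\delta}{2t}\ge\frac{\beta\delta^2}{10}-\frac C{\beta t^2}.
\end{equation*}
This case includes all edges in $S$, for which $z=0$ and $\delta\ge d_{ij}/2$.

If $|w|<|z|\le\eta$, then $|w'|\le\eta$ and $|w-w'|\le\eta$, so
\begin{equation*}
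G_{ij}\ge-\frac{\beta\eta^2}2-\frac{\pi\eta}{2t}\ge-\beta\eta^2-\frac C{\beta t^2}.
\end{equation*}
Summing over the at most $2|D|$ edges and using \eqref{scale}, we obtain \eqref{gain}.
\eop

We call a pair of adjacent blocks $B,B'$ \textbf{cheap} if $E_{B\cup B'}<\frac14\sqrt K\beta$.

\begin{Lemma}\label{interface}
If the pair $B,B'$ is cheap, then either $m_B,m_{B'}>1/2$, or $m_B,m_{B'}<-1/2$ and both blocks lie in $\Lambda_n$.
\end{Lemma}
\textbf{Proof:}\\
Put $R=B\cup B'$, $s_i=\sin x_i$ and $\xi=\sqrt{\beta t}$, so that $\xi\ge1$ and $L\ge\sqrt K\xi$. For any two sites,
\begin{equation*}
1-s_is_j=\cos^2x_i+s_i(s_i-s_j)\le q_i^2+|s_i-s_j|.
\end{equation*}
We average this over $i\in B$ and $j\in B'$, joining $i$ to $j$ by a horizontal segment followed by a vertical one. Each edge is used by at most $L^3$ of the $L^4$ paths, so
\begin{equation*}
1-m_Bm_{B'}\le\frac1{L^2}\sum_{i\in B}q_i^2+\frac1L\sum_{i\sim j\text{ in }R}|s_i-s_j|.
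\end{equation*}
For an edge with left or lower endpoint $i$, Taylor's formula gives
\begin{equation*}
|s_i-s_j|\le q_id_{ij}+\frac{d_{ij}^2}2\le\frac{q_i^2}{2\xi}+\xi d_{ij}^2 .
\end{equation*}
Each site plays the role of $i$ at most twice, so the sum over the edges of $R$ is at most $\xi E_R/\beta$. Hence
\begin{equation*}
1-m_Bm_{B'}\le\frac{tE_R}{L^2}+\frac{\xi E_R}{L\beta}\le\frac{2E_R}{\sqrt K\beta}<\frac12 .
\end{equation*}
Thus $m_B$ and $m_{B'}$ have the same sign and modulus greater than $1/2$. If one of the blocks, say $B$, lies outside $\Lambda_n$, then $1-s_i\le q_i^2$ on $B$. So $1-m_B\le tE_R/L^2<1/4$, and the sign is positive.
\eop

We can now apply the Peierls argument on the lattice of blocks. Suppose that $m_{B_0}\le1/2$. By Lemma \ref{interface}, all blocks connected to $B_0$ through cheap pairs lie in $\Lambda_n$. They form a finite set, so $B_0$ is surrounded by a dual circuit whose $k\ge4$ edges cross only pairs which are not cheap. There are at most $k3^k$ circuits of length $k$ around $B_0$.

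For a given circuit, let $S$ be the union of the $k$ pairs it crosses. It consists of at most $2k$ blocks, and each block belongs to at most four pairs. If none of the pairs is cheap, then $E_S\ge k\sqrt K\beta/16$. Lemma \ref{energy} and Markov's inequality now give
\begin{equation*}
\mu(m_{B_0}\le1/2)\le\sum_{k\ge4}k3^k\exp\Bigl(-k\beta\Bigl(\frac{\sqrt K}{640}-2C\Bigr)\Bigr).
\end{equation*}
As $\beta\ge1$, this is at most $1/10$ once $K$ exceeds an absolute constant. Then $\mu(m_{B_0})\ge\frac9{10}\cdot\frac12-\frac1{10}>\frac13$.
\eop

\noindent\textbf{Remark:} Letting $n\to\infty$ in Proposition \ref{order}, and reflecting, we obtain two distinct Gibbs measures for the model conditioned on the alternating configuration. This is the spin-flop transition of \cite{vEntRus07}.

\section{Comments and possible generalizations}

The two restrictions on $t$ in Theorem \ref{main} both enter through \eqref{scale}. The condition $\beta Jt\ge K$ makes the spins stiff enough for the alternating part of the conditioning to cancel on dominoes. The condition $t\le1/K$ makes the wells deep enough to pay for the factor $4^{|D|}$ in \eqref{entropy}. We expect non-Gibbsianness at every fixed $t>0$ when $\beta$ is large, but our argument says nothing about $t>1/K$.

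\medskip

The proof uses no spatial symmetry of the initial interaction or of the initial measure. It should therefore carry over, with other constants, to $\Z^d$ with $d\ge3$ and to inhomogeneous ferromagnetic couplings of comparable size, for which Reflection Positivity is not available. We have not written out these extensions.

\medskip

We did use that the rotors move independently, so that the conditioning acts through single-site terms and the embedded Ising model is ferromagnetic. The question raised in \cite{vEntRus07} about loss of Gibbsianness under interacting high-temperature dynamics is not answered here.

\begin{thebibliography}{vEntKueOpoRus08}

\bibitem[BisCasCioPre15]{BisCasCioPre15}
R. Bissacot, M. Cassandro, L. Cioletti, E. Presutti\\
\textit{Phase transitions in ferromagnetic Ising models with spatially dependent magnetic fields}\\
Comm. Math. Phys. 337, 41--53, 2015.

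\bibitem[BorGri72]{BorGri72}
A.B. Bortz, R.B. Griffiths\\
\textit{Phase transitions in anisotropic classical Heisenberg ferromagnets}\\
Comm. Math. Phys. 26, 102--108, 1972.

\bibitem[BriFonLan77]{BriFonLan77}
J. Bricmont, J.R. Fontaine, L.J. Landau\\
\textit{On the uniqueness of the equilibrium state for plane rotators}\\
Comm. Math. Phys. 56, 281--296, 1977.

\bibitem[Cra12]{Cra12}
N. Crawford\\
\textit{Random field induced order in low dimension I}\\
arXiv:1208.3149, 2012.

\bibitem[CraRus21]{CraRus21}
N. Crawford, W.M. Ruszel\\
\textit{Random field induced order in two dimensions}\\
arXiv:2111.00241, 2021.

\bibitem[DAcLeNvEn22]{DAcLeNvEn22}
M. D'Achille, A. Le Ny, A.C.D. van Enter\\
\textit{Decimations for one- and two-dimensional Ising and rotator models II: continuous versus discrete symmetries}\\
arXiv:2206.06990, 2022.

\bibitem[DerRoe05]{DerRoe05}
D. Dereudre, S. Roelly\\
\textit{Propagation of Gibbsianness for infinite-dimensional gradient Brownian diffusions}\\
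J. Stat. Phys. 121, 511--551, 2005.

\bibitem[EdwSok88]{EdwSok88}
R.G. Edwards, A.D. Sokal\\
\textit{Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm}\\
Phys. Rev. D 38, 2009--2012, 1988.

\bibitem[vEntFerHolRed02]{vEntFerHolRed02}
A.C.D. van Enter, R. Fern\'andez, F. den Hollander, F. Redig\\
\textit{Possible loss and recovery of Gibbsianness during the stochastic evolution of Gibbs measures}\\
Comm. Math. Phys. 226, 101--130, 2002.

\bibitem[vEntFerSok93]{vEntFerSok93}
A.C.D. van Enter, R. Fern\'andez, A.D. Sokal\\
\textit{Regularity properties and pathologies of position-space renormalization-group transformations: scope and limitations of Gibbsian theory}\\
J. Stat. Phys. 72, 879--1167, 1993.

\bibitem[vEntKueOpoRus08]{vEntKueOpoRus08}
A.C.D. van Enter, C. K\"ulske, A.A. Opoku, W.M. Ruszel\\
\textit{Gibbs-non-Gibbs properties for $n$-vector lattice and mean-field models}\\
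arXiv:0812.1751, 2008.

\bibitem[vEntRus07]{vEntRus07}
A.C.D. van Enter, W.M. Ruszel\\
\textit{Gibbsianness versus non-Gibbsianness of time-evolved planar rotor models}\\
arXiv:0711.3621, 2007; Stoch. Proc. Appl. 119, 1866--1888, 2009.

\bibitem[vEntRus08]{vEntRus08}
A.C.D. van Enter, W.M. Ruszel\\
\textit{Loss and recovery of Gibbsianness for XY models in external fields}\\
arXiv:0808.4092, 2008.

\bibitem[GarMon26]{GarMon26}
C. Garban, N. de Montgolfier\\
\textit{Regularity theory for lattice based harmonic maps and low temperature Gibbs measures of the spin-$O(N)$ model}\\
arXiv:2610.16833, 2026.

\bibitem[Geo81]{Geo81}
H.-O. Georgii\\
\textit{Percolation for low energy clusters and discrete symmetry breaking in classical spin systems}\\
Comm. Math. Phys. 81, 455--473, 1981.

\bibitem[Gri67]{Gri67}
R.B. Griffiths\\
\textit{Correlations in Ising ferromagnets I, II}\\
J. Math. Phys. 8, 478--489, 1967.

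\bibitem[KueOpo07]{KueOpo07}
C. K\"ulske, A.A. Opoku\\
\textit{The posterior metric and the goodness of Gibbsianness for transforms of Gibbs measures}\\
arXiv:0711.3764, 2007.

\bibitem[KueRed06]{KueRed06}
C. K\"ulske, F. Redig\\
\textit{Loss without recovery of Gibbsianness during diffusion of continuous spins}\\
Prob. Th. Rel. Fields 135, 428--456, 2006.

\bibitem[Mal75]{Mal75}
V.A. Malyshev\\
\textit{Phase transitions in classical Heisenberg ferromagnets with arbitrary parameter of anisotropy}\\
Comm. Math. Phys. 40, 75--82, 1975.

\bibitem[ModMor77]{ModMor77}
L. Modica, S. Mortola\\
\textit{Un esempio di $\Gamma$-convergenza}\\
Boll. Un. Mat. Ital. B (5) 14, 285--299, 1977.

\bibitem[WhiWat27]{WhiWat27}
E.T. Whittaker, G.N. Watson\\
\textit{A Course of Modern Analysis}\\
4th edition, Cambridge University Press, 1927.

\bibitem[Wol89]{Wol89}
U. Wolff\\
\textit{Collective Monte Carlo updating for spin systems}\\
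Phys. Rev. Lett. 62, 361--364, 1989.

\end{thebibliography}
\end{document}
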